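# Scalar pair production and the maximal absorption of cosmogenic neutrinos by active-sterile secret interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmogenic neutrinos can be absorbed on relic neutrinos if a scalar or pseudoscalar couples active to sterile states. Existing studies keep only the production of sterile pairs and adopt a coupling $\lambda=1$. We add the production of scalar pairs. If the sterile neutrino, of mass $m$, is much heavier than the scalar, this channel has an energy independent cross section $\lambda^4/(8\pi m^2)$. It opens far below the sterile threshold and, at equal coupling and heavy mass, is 7 to 11 times larger than the peak values of the earlier benchmarks. We prove that it saturates a tree level upper bound valid for any number of sterile neutrinos and scalars, and we solve the associated cascade analytically. We also derive a cutoff independent limit on the coupling from $\tau$ and $Z$ decays, which excludes the earlier benchmarks at more than $4\sigma$. For a coupling to $\nu_\tau$ and sources at $z=1$, the largest mass that can give unit optical depth then lies between 0.5 GeV and about 1 GeV. At 150 MeV, $\lambda\simeq0.3$ is sufficient.

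## I. Introduction

Interactions confined to the neutrino sector are among the least tested extensions of the Standard Model. Cosmogenic neutrinos [1], a main target of GRAND [2], are well suited to probe them. They cross gigaparsecs of the Cosmic Neutrino Background (CNB) with center of mass energies of hundreds of MeV. Related scenarios in the literature include:

i) Secret interactions among active neutrinos [3–6]. An $s$-channel resonance gives sensitivity to couplings as small as $10^{-3}$ [5]. Mediator pair production is included in [4, 6].

ii) Resonant production of dark sector bound states [7].

iii) Couplings of a neutrino to a dark fermion and a dark scalar, studied as dark matter models [8, 9].

iv) Active-sterile secret interactions [10–12], which have the same vertex as iii).

Fiorillo, Miele, Morisi and Saviano [11] applied scenario iv) to cosmogenic neutrinos. For $\lambda=1$ and a sterile mass of 250 MeV, they found an absorption visible at GRAND for mediators up to 500 MeV, and left heavier mediators to larger detectors. Their three flavor extension [12] covers both mass orderings and finds $\lambda_\tau=1$ allowed. In both works the only absorption process is the production of two sterile neutrinos.

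In this paper we complete the set of tree level processes and determine how large the absorption can be. The channel that turns out to dominate is the inverse of a known dark matter annihilation process [8]. To our knowledge it has not been applied to this problem, and the general bound of Section III is new.

In two-component notation we consider

$$
\mathcal L_{\rm SI}=-\sum_{i,a,b}\lambda_{iab}\,\nu_iN_a\varphi_b+{\rm h.c.}\tag{1}
$$

Here $\nu_i$ are the active Majorana mass eigenstates, $N_a$ are sterile fermions with Majorana masses $m_a$, and $\varphi_b$ are real spin zero fields with masses $M_b$. Dirac fermions and complex scalars correspond to degenerate pairs. All new fields are odd under a $Z_2$ symmetry, so there is no active-sterile mixing and no resonance in $\nu\nu$ collisions.

The *minimal model* has one $N$ and one $\varphi$, with masses $m$ and $M$ and couplings $|\lambda_i|^2=\lambda^2p_i$, where $\sum_ip_i=1$. Up to a phase, it is the pseudoscalar model of [11, 12].

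## II. Cosmogenic flux and relic column density

Without new interactions the all-flavor flux at Earth is

$$
\Phi_0(E)=\int\frac{dz}{H(z)}\,\rho(z)\,f[E(1+z),z],\tag{2}
$$

where $\rho$ is the comoving source density and $f$ is the emitted spectrum. Pion decay populates the three mass eigenstates almost equally, and we take equal populations. Our bounds on the optical depth do not depend on $f$, and hence do not depend on the cosmic ray composition.

The CNB density per mass eigenstate and helicity is $n_0(1+z)^3$, with $n_0=56\ {\rm cm^{-3}}$. In a flat $\Lambda$CDM cosmology the corresponding column density is

$$
X(z)=n_0\int_0^z\frac{(1+z')^2dz'}{H(z')}=\frac{2n_0}{3\Omega_mH_0}\left[\frac{H(z)}{H_0}-1\right].\tag{3}
$$

For $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.315$, one has $X(1)=1.29\times10^{30}\ {\rm cm^{-2}}\simeq500\ {\rm GeV}^2$. We quote numbers at $z=1$, where $\rho/H$ peaks for sources that follow the star formation rate [11].

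## III. Cross sections

Let $\sigma_{ij}=\sigma(\nu_i\nu_j)+\sigma(\nu_i\bar\nu_j)$ be the sum over the two relic helicities. Active masses are negligible in the amplitudes. We write $Q=-t$, $R=-u$ and

$$
F(Q)=(Q+m_a^2)(Q+m_c^2),\qquad G(Q)=(Q+M_b^2)(Q+M_d^2).\tag{4}
$$

The quantity $k=s\,p_T^2$ equals $sQ-F(Q)$ for the final state $N_aN_c$, and $sQ-G(Q)$ for $\varphi_b\varphi_d$. The physical region is $k\ge0$ with $0<Q\le s$, so no propagator is singular for either mass ordering.

For $N_aN_c$ production the spin summed squared amplitude is

$$
|\mathcal M|^2=F(Q)|T|^2+F(R)|U|^2+2h\,{\rm Re}(TU^*),\qquad T=\sum_b\frac{\lambda_{iab}\lambda_{jcb}}{Q+M_b^2}.\tag{5}
$$

Here $U$ follows from $T$ by $a\leftrightarrow c$ and $Q\to R$. For $\nu\nu$ collisions $h=k$. For $\nu\bar\nu$ collisions $h=-s\,m_am_c$ and $\lambda_j\to\lambda_j^*$.

For $\varphi_b\varphi_d$ production,

$$
|\mathcal M_{\nu\nu}|^2=s\,|T_1+U_1|^2,\qquad|\mathcal M_{\nu\bar\nu}|^2=k\,|T_0-U_0|^2,\tag{6}
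$$

$$
T_1=\sum_a\frac{m_a\lambda_{iab}\lambda_{jad}}{Q+m_a^2},\qquad T_0=\sum_a\frac{\lambda_{iab}\lambda_{jad}^*}{Q+m_a^2},
$$

and $U_{0,1}$ follow by $b\leftrightarrow d$ and $Q\to R$. The cross section is $\sigma_{ij}=(32\pi s^2)^{-1}\sum\int dQ\,|\mathcal M|^2$, summed over the relic helicities and over ordered pairs of final particles.

### The minimal model

The helicity average of Eq. (5) reproduces the squared amplitude of [11], while Eq. (6) is absent there. Define

$$
D=M^2-m^2,\qquad\beta_N=\sqrt{1-4m^2/s},\qquad\beta_\varphi=\sqrt{1-4M^2/s},
$$

$$
L_N=\ln\frac{s+2D+s\beta_N}{s+2D-s\beta_N},\qquad L_\varphi=\ln\frac{s-2D+s\beta_\varphi}{s-2D-s\beta_\varphi}.
$$

The two propagator denominators add up to $s+2D$ in Eq. (5) and to $s-2D$ in Eq. (6). Integration by partial fractions gives $\sigma_{ij}=p_ip_j\lambda^4(I_N+I_\varphi)/(32\pi s^2)$, with

$$
I_N=s\beta_N\left[6+\frac{4D^2}{M^2s+D^2}\right]-4L_N\left[2D+\frac{Ds+D^2+2m^2s}{s+2D}\right],\tag{7}
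$$

$$
I_\varphi=s\beta_\varphi\left[\frac{2m^2s}{m^2s+D^2}-6\right]+2L_\varphi\left[s-2D+\frac{4m^2s+2D^2}{s-2D}\right].\tag{8}
$$

Each term is zero below its threshold. For $m=M$ the sum reduces to $2s(\beta_N+L_N)$.

The benchmarks of [11] have $m=0.25$ GeV and $M=0.3,\ 0.5,\ 1$ GeV. For them the maxima of $M^2I_N/s^2$ are $0.36,\ 0.48,\ 0.59$. Adding $I_\varphi$ raises these values to $0.69,\ 0.69,\ 0.62$.

The change is much larger for $m>M$. In the range $4M^2<s<4m^2$ the sterile channel is closed and the scalar one is open. Keeping only $\nu\nu\to\varphi\varphi$ and using $1/x+1/y\ge4/(x+y)$ in Eq. (6), we obtain

$$
\sigma_{ij}\ge p_ip_j\,\sigma_0\,\frac{\beta_\varphi}{(1+s/2m^2)^2},\qquad\sigma_0=\frac{\lambda^4}{8\pi m^2}.\tag{9}
$$

For $4M^2\ll s\ll m^2$ the $\nu\bar\nu$ term is negligible and $\sigma_{ij}\to p_ip_j\sigma_0$. We call this range the *plateau*. On it $m^2I_\varphi/s^2=4$, which is 7 to 11 times the three sterile pair maxima above.

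Equation (9) also holds for a complex scalar, that is, for two degenerate fields with couplings $\lambda_i/\sqrt2$ and $i\lambda_i/\sqrt2$. Indeed, with a single $N$ the rate for $\nu\nu\to\varphi_b\varphi_d$, summed over $b$ and $d$, depends only on $\sum_b|\lambda_{ib}|^2$.

### Upper bound for an arbitrary sterile sector

Let $\mu_{ab}=\max(m_a,M_b)$ and $\Omega_i=\sum_{ab}|\lambda_{iab}|^2/\mu_{ab}$. We now show that, for all $s$ and all masses and couplings,

$$
\boxed{\ \sigma_{ij}(s)\le\frac{\kappa}{8\pi}\,\Omega_i\Omega_j\ }\tag{10}
$$

Here $\kappa=1$ if the heavier member of each coupled pair $(a,b)$ is always the fermion or always the scalar, and $\kappa=5/4$ otherwise. The plateau saturates the bound with $\kappa=1$, so this constant is optimal.

Replace all couplings in $T,U,T_{0,1},U_{0,1}$ by their moduli, and denote the results with hats. From $s=Q+R+m_a^2+m_c^2$ one finds

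$$
F(Q)F(R)=(k+sm_a^2)(k+sm_c^2)\ge(k+s\,m_am_c)^2 .
$$

The two interference terms of Eq. (5) therefore add up to at most $F(Q)\hat T^2+F(R)\hat U^2$. The two sterile channels together are at most three times this quantity. The two scalar channels together are at most $2(k\hat T_0^2+s\hat T_1^2)+2(k\hat U_0^2+s\hat U_1^2)$.

After summation over final states and integration, the $U$ terms equal the $T$ terms. The Cauchy–Schwarz inequality gives

$$
\hat T^2\le\sum_{bd}\frac{|\lambda_{iab}|^2|\lambda_{jcd}|^2}{G(Q)},\qquad k\hat T_0^2+s\hat T_1^2\le\sum_{ac}|\lambda_{iab}|^2|\lambda_{jcd}|^2\,\frac{k+s\,m_am_c}{F(Q)}.
$$

Consequently

$$
\sigma_{ij}\le\frac1{8\pi s^2}\sum_{abcd}|\lambda_{iab}|^2|\lambda_{jcd}|^2\,(K_N+K_\varphi),\tag{11}
$$

$$
K_N=\frac32\int_{F\le sQ}\frac FG\,dQ,\qquad K_\varphi=\int_{G\le sQ}\frac{sQ-G+s\,m_am_c}{F}\,dQ .
$$

It remains to show that $K_N+K_\varphi\le\kappa s^2/(\mu_{ab}\mu_{cd})$. We use the fact that the set $(Q+1)^2\le sQ$ is empty for $s<4$ and otherwise equals $[e^{-L},e^{L}]$. Here $L(s)=2\,{\rm arccosh}(\sqrt s/2)$ is concave, with $L'=(s^2-4s)^{-1/2}$.

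*Both heavier states are fermions.* Choose units with $m_am_c=1$. Then $F\ge(Q+1)^2$ and $G\ge Q^2$. On their domains, the integrands of $K_\varphi$ and $K_N$ are at most $s/(Q+1)$ and $s/Q$ respectively, so

$$
K_N+K_\varphi\le s\,[\ln(1+s)+3L\,\theta(s-4)].
$$

For $s<4$ this is at most $s^2$. For $s\ge4$ the function $\psi=\ln(1+s)+3L-s$ is concave, with $\psi(6)=-0.103$, $\psi'(6)=0.009$ and $\psi'(7)<0$. Its maximum lies in $[6,7]$ and is below $-0.09$. The sum is thus again at most $s^2$.

*Both heavier states are scalars.* Choose units with $M_bM_d=1$, so that $G\ge(Q+1)^2$. In $K_N$ we have $F/G\le sQ/(Q+1)^2\le s/4$, which gives $K_N\le3s^2/8$. In $K_\varphi$, the inequality $F\ge(Q+m_am_c)^2$ bounds the integrand by $s/Q$, which gives $K_\varphi\le2sL$. The function $L-s/4$ has its maximum, $-0.17$, at $s=2+\sqrt{20}$. Hence $K_N+K_\varphi\le7s^2/8$.

*One of each.* By symmetry take $\mu_{ab}=m_a$ and $\mu_{cd}=M_d$. We use $G\ge Q(Q+M_d^2)$, $\ln(1+x)\le0.805\sqrt x$ and $2\mu\sqrt{s-\mu^2}\le s$. The domain of $K_N$ has $Q\le s-m_a^2$, so

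$$
K_N\le\frac32\,s\ln\left(1+\frac{s-m_a^2}{M_d^2}\right)\le0.61\,\frac{s^2}{m_aM_d}.
$$

The domain of $K_\varphi$ has $Q\le s'\equiv s-M_d^2$, and $sQ-G\le Q(s'-Q)$. Therefore

$$
K_\varphi\le\int_0^{s'}\left[\frac{s'-Q}{2m_a\sqrt Q}+\frac{s\,m_c}{m_a(Q+m_c^2)}\right]dQ\le\frac{\frac23s'^{3/2}+0.805\,s\sqrt{s'}}{m_a}\le0.63\,\frac{s^2}{m_aM_d},
$$

where the last step uses $M_d\,s'^{3/2}\le(3\sqrt3/16)s^2$. The two coefficients add up to less than $5/4$. This completes the proof of Eq. (10).

## IV. Propagation: transport equation with regeneration

Oscillations average out between collisions, so we follow the mass eigenstates. The optical depth averaged over them is

$$
\bar\tau(E,z)=\frac13\sum_{ij}\int_0^zdX(z')\,\big\langle(1-v\cos\theta)\,\sigma_{ij}\big\rangle ,\tag{12}
$$

where the brackets denote the average over relic momenta. For relics at rest, $s=2E(1+z')m_{\nu_j}$. For any isotropic background $\langle1-v\cos\theta\rangle=1$, and Eq. (10) gives

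$$
\bar\tau\le\frac{\kappa X(z)}{24\pi}\Big(\sum_i\Omega_i\Big)^2.\tag{13}
$$

This holds for all active masses, including a relativistic lightest state. Regeneration can only add neutrinos, and the exponential is convex. The flux from redshift $z$ is therefore at least $e^{-\bar\tau}$ times its unabsorbed value.

Regeneration was found negligible for the sterile channel in [11, 12]. On the plateau it is important, and it can be included to all orders.

The process $\nu\nu\to\varphi\varphi$ is isotropic there, so each scalar takes a uniformly distributed energy fraction $x$. The scalars are stable and scatter again on the CNB. Crossing gives $|\mathcal M|^2=4\lambda^4p_ip_j|t|/m^2$ with $|t|=sy$, where $y$ is the energy fraction of the outgoing neutrino. Hence $d\sigma/dy=2y\,p_ip_j\sigma_0$. A real scalar scatters on both relic helicities ($\eta=2$), and a complex scalar on one ($\eta=1$).

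We label particles by their energy redshifted to the present, and let $\xi$ be $\sigma_0$ times the column density crossed. At Earth $\xi=3\bar\tau$. The transport equations are

$$
\begin{aligned}
\partial_\xi\Phi_i&=-p_i\Phi_i+2\eta p_i\int_0^1dy\,\Phi_\varphi(E/y),\\
\partial_\xi\Phi_\varphi&=-\eta\Phi_\varphi+2\int_0^1\frac{dx}{x}\Big[\eta(1-x)\Phi_\varphi(E/x)+\sum_ip_i\Phi_i(E/x)\Big].
\end{aligned}\tag{14}
$$

They are scale invariant, so the Mellin method of shower theory [13] applies. Setting $\Phi_l=A_l(\xi)E^{-\gamma}$ and $q=\gamma(\gamma+1)$, we obtain

$$
A_i'=-p_iA_i+\frac{2\eta p_i}{\gamma+1}A_\varphi,\qquad A_\varphi'=\frac2\gamma\sum_ip_iA_i-\eta\Big(1-\frac2q\Big)A_\varphi,\tag{15}
$$

with $A_i(0)=1/3$ and $A_\varphi(0)=0$. The factor $S_\gamma=\sum_iA_i$ multiplies the integrand of Eq. (2). Other spectra follow by Mellin superposition.

For $\eta=1$ and $p_i=1/3$, the system for $(S_\gamma,A_\varphi)$ has eigenvalues $-1$ and $-1/3+2/q$, and

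$$
S_\gamma=\frac{q\,e^{-(1-6/q)\bar\tau}+3\,e^{-3\bar\tau}}{q+3}.\tag{16}
$$

For arbitrary $p_i$ and $\eta$, and $\gamma\ge2$, let $\zeta=4/(q-2)$ and $S_{\rm abs}=\frac13\sum_ie^{-p_i\xi}$. Equation (15) implies

$$
\big(S_\gamma+\tfrac12\gamma\zeta A_\varphi\big)'=-(1-\zeta)\sum_ip_iA_i .
$$

Since $A_\varphi\ge0$ and $A_i\ge e^{-p_i\xi}/3$, integration gives

$$
S_{\rm abs}\le S_\gamma\le S_{\rm abs}+\zeta\,(1-S_{\rm abs}).\tag{17}
$$

Regeneration thus restores at most 40% of the absorbed flux for $\gamma=3$, and at most 23% for $\gamma=4$.

## V. Constraints

*Laboratory bounds*

Meson, $\tau$ and $Z$ decays have been used to constrain this and similar vertices, including loop corrections [9, 14, 15]. The correction to a single rate is ultraviolet divergent. We remove the divergence by comparing two energy scales, an idea used for four-neutrino operators in [16].

At order $\lambda^2$, Eq. (1) modifies weak decays only through the neutrino propagator. There is no vertex correction, because each new vertex has a single active line. Emissions from the $\nu$ and $\bar\nu$ legs lead to different final states and do not interfere. Cutting the self-energy of flavor $\alpha$, with two-body phase space $dx/8\pi$, gives the spectral density

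$$
\omega_\alpha(s)=\sum_{ab}\frac{|\lambda_{\alpha ab}|^2}{32\pi^2s}\int_0^1dx\,2x\;\theta\Big(s-\frac{m_a^2}{x}-\frac{M_b^2}{1-x}\Big),\tag{18}
$$

where $x$ is the light-cone momentum fraction of $N_a$.

Consider the leptonic decays of $Y=\mu,\tau$ and the invisible decay of $Y=Z$, each summed over invisible final states. By the Källén–Lehmann representation, every emitted $\nu_\alpha$ multiplies the Standard Model rate by

$$
Z_\alpha+\int ds\,\omega_\alpha P_Y\equiv1-\delta_\alpha^Y .
$$

Here $Z_\alpha$ is the residue at the light pole, and $P_Y$ is the phase space factor for a neutrino of mass $\sqrt s$. With $x=s/m_Y^2\le1$,

$$
P_{\mu,\tau}=1-8x+8x^3-x^4-12x^2\ln x,\qquad P_Z=(1-x)^2(1+x/2).
$$

At fixed $s$ one has $P_\mu\le P_\tau\le P_Z$. We can write

$$
\delta_\alpha^Y=\epsilon_\alpha+\int_0^{m_Z^2}ds\,\omega_\alpha(1-P_Y).\tag{19}
$$

The constant $\epsilon_\alpha$ contains the divergence and any mixing with heavy states. It cancels in

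$$
\Delta\equiv\sum_\alpha(\delta_\alpha^\tau-\delta_\alpha^Z)=\sum_\alpha\int ds\,\omega_\alpha(P_Z-P_\tau)\equiv\sum_{\alpha ab}\frac{|\lambda_{\alpha ab}|^2}{32\pi^2}\,\ell(m_a,M_b).\tag{20}
$$

By Eq. (18), $\ell$ is non-negative and decreases with either mass. For equal masses $\mu$, the $x$ integral equals $\beta=\sqrt{1-4\mu^2/s}$. Using $\int_{4\mu^2}^{m_Z^2}\beta\,ds/s\ge\ln(m_Z^2/\mu^2)-2$ and $\int_0^1(1-P_Z)\,dx/x=4/3$, we find

$$
\ell(m_a,M_b)\ge\ell_0(\mu_{ab}),\qquad\ell_0(\mu)=\ln\frac{m_Z^2}{\mu^2}-\frac{10}3-\int_{4\mu^2}^\infty\frac{ds}{s}P_\tau .\tag{21}
$$

For $\mu=0.3,\ 0.5,\ 1$ GeV this gives $\ell_0=7.81,\ 7.05,\ 5.69$.

For an upper bound, set both masses to zero and use $\int_0^1(1-P_\tau)\,dx/x=31/12$. Alternatively, set $M=0$ and drop $P_\tau$. Up to terms of order $m^2/m_Z^2$,

$$
\ell(m,M)\le\min\Big\{\ln\frac{m_Z^2}{m_\tau^2}+\frac54,\ \ \ln\frac{m_Z^2}{m^2}-\frac{11}6\Big\}.\tag{22}
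$$

To connect $\Delta$ with data, let $\delta_G=\delta_e^\mu+\delta_\mu^\mu=1-(G_F^\mu/G_F)^2$. To first order,

$$
\Big(\frac{g_\tau}{g_\mu}\Big)^2=1-\delta_\tau^\tau-\delta_e^\tau+\delta_G,\qquad\Big(\frac{g_\tau}{g_e}\Big)^2=1-\delta_\tau^\tau-\delta_\mu^\tau+\delta_G,\qquad N_\nu=3-2\sum_\alpha\delta_\alpha^Z .
$$

Let $r$ be the mean of the two squared ratios. Since $\delta_e^\tau+\delta_\mu^\tau\le\delta_G$,

$$
\Delta\le1-r+\tfrac32\delta_G-\tfrac12(3-N_\nu).\tag{23}
$$

We use the following inputs:

- $g_\tau/g_\mu=1.0016(14)$ and $g_\tau/g_e=1.0018(14)$ [17], treated as fully correlated.
- $N_\nu=2.9963(74)$ [18].
- $G_F=1.16728(83)\times10^{-5}\ {\rm GeV^{-2}}$, determined from the weak mixing angle [19], which gives $\delta_G=0.0015(14)$.

The right side of Eq. (23) is then $-0.0029(51)$. If only $\nu_\tau$ is affected, $\delta_G=0$ and it is $-0.0053(46)$. If in addition $\epsilon_\tau\ge0$, as for mixing with heavy singlets, then $\Delta\le\delta_\tau^\tau=-0.0034(28)$. A Gaussian likelihood with a flat prior on $\Delta\ge0$ gives the 95% limits

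$$
\Delta<\begin{cases}8.3\times10^{-3}&\text{any flavor structure,}\\6.3\times10^{-3}&\nu_\tau\text{ only,}\\3.7\times10^{-3}&\nu_\tau\text{ only, with }\epsilon_\tau\ge0.\end{cases}\tag{24}
$$

The earlier averages $1.0010(14)$ and $1.0029(14)$ [20] change these limits by less than 10%.

We have assumed that the measured rates are inclusive and that heavy physics enters only through $\epsilon_\alpha$. Additional operators tuned to cancel $\Delta$ are not covered. A specific gauge invariant completion may also face stronger limits.

*Neutrino mass*

With a real scalar, the loop generates an active mass of order $\lambda^2m/16\pi^2$ [8], which must be cancelled by tuning. With a complex scalar, Eq. (1) conserves lepton number and no mass is generated. The plateau cross section and $\Delta$ are the same in both cases, so the complex scalar is the natural realization.

*Cosmological and astrophysical bounds*

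Here we give only order of magnitude estimates. We take $M=20$ MeV, above the nucleosynthesis and microwave background limits of about 10 MeV for particles in equilibrium with neutrinos [21].

The stable scalar annihilates with $\sigma v\sim\lambda^4/(4\pi m^2)\sim10^{-2}\ {\rm GeV^{-2}}$. In the absence of an asymmetry it forms about $10^{-6}$ of the dark matter or less. The loop induced self-interaction of active neutrinos is of order $10^{-8}\ {\rm MeV^{-2}}$, far below the limit of $6\times10^{-5}\ {\rm MeV^{-2}}$ quoted in [9]. In a supernova core the scalars have a microscopic mean free path and cannot stream out.

## VI. Results and detection prospects

We first combine the cross section bound with the laboratory limit. Suppose that every coupled pair has $\mu_0\le\mu_{ab}\le10$ GeV, with $\mu_0\le3$ GeV. Any heavier pair would have to be added to $\Omega_i$ separately.

The function $\mu\ell_0(\mu)$ rises up to 6.3 GeV and then falls, and it is larger at 10 GeV than at 3 GeV. Its minimum on $[\mu_0,10\ {\rm GeV}]$ is therefore at $\mu_0$. Equations (20) and (21) give $\sum_i\Omega_i\le32\pi^2\Delta/[\mu_0\ell_0(\mu_0)]$, and Eq. (13) becomes

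$$
\boxed{\ \bar\tau(E,z)\le\frac{\kappa X(z)}{24\pi}\left[\frac{32\pi^2\Delta}{\mu_0\,\ell_0(\mu_0)}\right]^2\ }\tag{25}
$$

This ceiling holds at every energy, for any number of fields and for any active neutrino masses.

For the three benchmarks of [11], $\lambda=1$ implies $\Delta\gtrsim0.025,\ 0.022,\ 0.018$. Each value is more than $4\sigma$ above the data, whatever the flavor structure. For a coupling to $\nu_\tau$, Eq. (24) requires $\lambda\lesssim0.50,\ 0.53,\ 0.59$. The maxima found in Section III then give $\bar\tau\lesssim0.83,\ 0.37,\ 0.13$ at $z=1$, even with the scalar channel included. The deep cutoff predicted for these masses is thus incompatible with the laboratory data.

The plateau can give a larger effect. We take active masses $(5,10,50)$ meV and $p_i=|U_{\tau i}|^2\simeq(0.21,0.27,0.52)$. The right side of Eq. (9) is log-concave in $\ln s$, so its minimum along the path is at an endpoint. For sources at $z=1$,

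$$
\bar\tau\ge6.6\,\lambda^4\Big(\frac{\rm GeV}{m}\Big)^2\sum_jp_j\min_{s\in\{2Em_{\nu_j},\,4Em_{\nu_j}\}}\frac{\beta_\varphi}{(1+s/2m^2)^2}.\tag{26}
$$

Table I compares this lower bound with the ceiling.

| $m$ (GeV) | $\bar\tau/\lambda^4$ at 0.3 EeV | $\bar\tau/\lambda^4$ at 1 EeV | $\lambda$ sufficient for $\bar\tau=1$ | $\lambda$ allowed | Ceiling on $\bar\tau$ |
|---|---|---|---|---|---|
| 0.15 | 110 | 55 | 0.31 | 0.46 | 17 |
| 0.25 | 61 | 40 | 0.36 | 0.46 | 6.6 |
| 0.5 | 20 | 18 | 0.47 | 0.48 | 2.1 |
| 1 | 5.7 | 5.8 | 0.65 | 0.52 | 0.81 |
| 2 | 1.4 | 1.6 | 0.90 | 0.58 | 0.35 |

**Table I.** Results for $M=20$ MeV and $z=1$. The second and third columns are the lower bounds of Eq. (26). The fifth is a coupling that satisfies $\Delta<6.3\times10^{-3}$ by Eq. (22). The last is Eq. (25) at this value of $\Delta$, with $\mu_0=m$ and $\kappa=1$.

At 1 EeV the sterile pair channel is closed along the whole path for $m>0.23$ GeV, so the treatment of [11, 12] gives no absorption there. At their coupling $\lambda=1$, Eq. (26) instead gives $\bar\tau\ge1$ up to $m\simeq2.5$ GeV.

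With allowed couplings to $\nu_\tau$, unit optical depth is reached up to $m=0.5$ GeV, where the coupling is close to its limit. Equation (25) forbids it above 0.9 GeV for $\kappa=1$, and above about 1 GeV for $\kappa=5/4$. The mass reach of this whole class of models is therefore fixed within a factor of two. For an arbitrary flavor structure the upper edge moves to 1.6 GeV. If $\epsilon_\tau\ge0$, the first row of Table I remains allowed at $\lambda=0.31$ and the upper edge falls to about 0.4 GeV for $\kappa=1$.

The signature on the plateau is a softening of the spectrum above the thresholds $2M^2/m_{\nu_j}$. At $\bar\tau=1$, Eq. (16) gives $S_\gamma=0.68,\ 0.50,\ 0.44$ for $\gamma=2,\ 3,\ 4$. At $\bar\tau=3$ it gives $0.67,\ 0.18,\ 0.11$. These values refer to equal $p_i$ and to the plateau limit. For $m=0.5$ GeV the weighted cross section is within about 30% of that limit between 0.3 and 1 EeV. The bounds (25) and (26) do not use this approximation.

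We have not performed an event rate analysis. Whether GRAND can separate such a softening from a change in the source parameters requires a dedicated fit. A larger detector would measure a small distortion more precisely, but the distortion itself is limited by Eq. (25).

## VII. Conclusions

We have computed the full tree level absorption of cosmogenic neutrinos due to active-sterile secret interactions. Scalar pair production dominates when the sterile neutrino is much heavier than the scalar. It acts far below the sterile threshold and saturates the bound (10), which applies to any number of new fields. Its cascade can be solved analytically on the plateau, where regeneration is an effect of order one.

The same couplings produce a cutoff independent difference between $\tau$ and $Z$ decays. Present data on this difference exclude the benchmarks with $\lambda=1$ and place a ceiling on the optical depth that is independent of the cosmic ray composition. Absorption of order one remains possible near 1 EeV for $\lambda\simeq0.3$–$0.5$ and sterile masses up to 0.5 GeV. Since the ceiling scales as $\Delta^2$, better measurements of $\tau$ decays and of the invisible $Z$ width will test this region directly.

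## References

[1] V. S. Berezinsky and G. T. Zatsepin, Phys. Lett. B 28, 423 (1969).

[2] J. Álvarez-Muñiz et al. (GRAND), arXiv:1810.09994.

[3] K. C. Y. Ng and J. F. Beacom, arXiv:1404.2288; K. Ioka and K. Murase, arXiv:1404.2279.

[4] I. Esteban, S. Pandey, V. Brdar and J. F. Beacom, arXiv:2107.13568.

[5] L. P. S. Leal, D. Naredo-Tuero and R. Zukanovich Funchal, arXiv:2504.10576; P. A. N. Machado, I. R. Wang, X.-J. Xu and B. Zhou, arXiv:2512.00165.

[6] M. Bustamante, M. Petropavlova, S. Das and S. K. Agarwalla, arXiv:2612.17079.

[7] J. A. Macias Cruz, C. V. Cappiello, P. S. B. Dev and S. Kulkarni, arXiv:2609.24887.

[8] C. Boehm, Y. Farzan, T. Hambye, S. Palomares-Ruiz and S. Pascoli, arXiv:hep-ph/0612228.

[9] P. S. B. Dev, D. Kim, D. Sathyan, K. Sinha and Y. Zhang, arXiv:2507.01000.

[10] K. S. Babu and I. Z. Rothstein, Phys. Lett. B 275, 112 (1992); I. M. Shoemaker and K. Murase, Phys. Rev. D 93, 085004 (2016).

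[11] D. Fiorillo, G. Miele, S. Morisi and N. Saviano, arXiv:2002.10125.

[12] D. Fiorillo, G. Miele, S. Morisi and N. Saviano, arXiv:2007.07866.

[13] L. Landau and G. Rumer, Proc. R. Soc. Lond. A 166, 213 (1938).

[14] V. Brdar, M. Lindner, S. Vogl and X.-J. Xu, arXiv:2003.05339; P. S. B. Dev et al., arXiv:2407.12738; S. Foroughi-Abari et al., arXiv:2501.02049.

[15] *Novel bounds on neutrino portal dark matter from leptonic meson decays*, arXiv:2511.08102.

[16] M. Bilenky and A. Santamaria, arXiv:hep-ph/9405427.

[17] S. Banerjee et al. (HFLAV), arXiv:2411.18639.

[18] P. Janot and S. Jadach, arXiv:1912.02067.

[19] A. Crivellin, M. Hoferichter and C. A. Manzari, arXiv:2102.02825.

[20] Y. Amhis et al. (HFLAV), arXiv:1909.12524.

[21] N. Sabti, J. Alvey, M. Escudero, M. Fairbairn and D. Blas, arXiv:1910.01649.
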